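# Stable spot lattices in two-component mass-conserving reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component mass-conserving reaction–diffusion systems are thought to coarsen whatever their kinetics, so that stable periodic patterns would require a further ingredient, such as source terms or a third component. We prove that this is not so in two and three dimensions. For any diffusion constants $D_c>D_m$ we construct monostable kinetics with hexagonal or face-centered cubic spot lattices that are stable to perturbations of every wavelength. These lattices are stable in arbitrarily large systems and persist for an open set of kinetics. Each spot has an internal degree of freedom that suppresses competition for mass. It also has a negative friction coefficient, which turns the attraction between spots into repulsion. The first effect already occurs for attachment–detachment kinetics, for which we obtain stable coexistence of several droplets in a rectangular box.

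## I. Introduction

### A. Motivation and background

Many pattern-forming reactions move molecules between states without changing their number. Their simplest description is a two-component mass-conserving reaction–diffusion (2C-MCRD) system. Brauns, Halatek and Frey [1] characterized its instabilities, patterns and bifurcations by two curves in the phase plane, the reactive nullcline and the flux-balance subspace. They found the phase diagram of a demixing liquid, and stated that the analogy extends to late times: 2C-MCRD systems always coarsen, independently of their kinetics.

This view has considerable support. For special kinetics there is a Lyapunov functional [2,3]. For general kinetics, asymptotic analysis shows that domains compete for mass [4–6], and simulations in two and three dimensions show Ostwald ripening [7]. Instability has been proved for classes of spikes [8] and of periodic patterns in quasi-gradient systems [9]. Chaotic dynamics has recently been reported [10]. Stable stationary patterns of finite wavelength, however, are still attributed to source terms [5,6], a third component [11], or attractive molecular interactions [12].

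Here we show that none of these is necessary. A lattice of spots faces two instabilities: the spots exchange mass, and their overlapping tails draw them together. We remove both by building each spot from concentric interfaces that can move relative to one another.

Several of our tools are established ones. Step-like kinetics as a route to explicit spots goes back to McKean and to Ohta, Mimura and Kobayashi [13]. The reduction to interface variables is in the spirit of Nishiura and Fujii [14], and the treatment of distant spots follows weak-interaction theory [15]. Stabilizing a system with stable zeros by strong feedback is a standard idea of control theory.

### B. Structure of the paper

Section II states the results. Section III introduces stable spots and their friction. Section IV constructs such spots, Sec. V arranges them on a lattice, and Sec. VI recovers the kinetics. Section VII discusses implications and limitations. The appendices contain the estimates that complete the proofs.

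## II. Two-component mass-conserving systems

We consider, in dimension $d=2$ or $3$,

$$\partial_t m=D_m\Delta m+f(m,c),\qquad \partial_t c=D_c\Delta c-f(m,c).\tag{1}$$

We choose units with $D_m=1$ and write $D=D_c>1$.

Let $\Gamma$ be the triangular ($d=2$) or face-centered cubic ($d=3$) lattice with nearest-neighbor distance one. Perturbations of an $L\Gamma$-periodic pattern decompose into Bloch waves, with growth rate $\lambda$ and wave vector $k$ in the first Brillouin zone. The pattern is *diffusively stable* if two conditions hold:

- All Bloch eigenvalues satisfy $\operatorname{Re}\lambda\le-a|k|^2$ for some $a>0$.
- At $k=0$ the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It is semisimple with multiplicity $d+1$, corresponding to translations and a change of mass.

Let $Q_L$ be the box $[0,L/2]\times[0,\sqrt3L/2]$ or $[0,L/\sqrt2]^3$. Its faces are mirror planes of $L\Gamma$, and two ($d=2$) or four ($d=3$) of its corners are lattice sites.

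**Theorem 1.** *For each $d\in\{2,3\}$ and $D>1$ there is a smooth reaction term*

$$f=A(m,c)\,[c-c^*(m)],\qquad A>0,\qquad \partial_mc^*>-1,\tag{2}$$

*with $c^*(0)=0$ and $c^*>0$ for $m>0$, that has the following property. For every sufficiently large $L$, Eq. (1) has a positive stationary pattern with one spot on each site of $L\Gamma$, and:*

*(a) The pattern is diffusively stable.*

*(b) It is nonlinearly stable on every torus with periods in $L\Gamma$, and in every no-flux box assembled from copies of $Q_L$. Solutions of the same mass that start $H^2$-close stay close and converge exponentially to a translate.*

*(c) For fixed $L$, every reaction term sufficiently $C^2$-close to $f$ on a neighborhood of the pattern's range has a nearby pattern satisfying (a) and (b).*

By Eq. (2), the well-mixed system has a single stable equilibrium at each total density. Moreover $f_c>0$ along the whole nullcline, so the slope criteria of Ref. [1] apply unchanged. By (c), there are also polynomial examples.

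**Theorem 2.** *For each $d\in\{2,3\}$ and $D>1$ there is an attachment–detachment term $f=k_{\rm on}(m)c-k_{\rm off}(m)m$, with smooth positive rates, that has the following property. For every sufficiently large $L$, Eq. (1) has an $L\Gamma$-periodic array of droplets whose Bloch eigenvalues satisfy $\operatorname{Re}\lambda\le Ce^{-L}$. Its restriction to $Q_L$ consists of two or four equal droplets. With no-flux boundaries, this restriction is exponentially stable at fixed mass.*

## III. Setting the stage—spots and their friction

### A. Stationary patterns and their perturbations depend on different data

Following Ref. [1], we introduce the mass-redistribution potential $\eta=c+m/D$. With $u=m-m_0$, $v=(\eta-\eta_0)/(1-1/D)$ and $F(u,v)=f(m,c)$, Eq. (1) becomes

$$\partial_tu=\Delta u+F(u,v),\qquad \partial_t(u+v)=D\Delta v.\tag{3}$$

We look for patterns in the flux-balance subspace $v=0$, and write

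$$F(u,0)=g(u)=-u+h(u),\qquad F_v(u,0)=b(u)+\beta.\tag{4}$$

Here $h$ and $b$ vanish near $u=0$, and $\beta\ge0$ is a small constant. Note that $F_v=(1-1/D)f_c$.

A stationary pattern solves $\Delta U+g(U)=0$. Its perturbations $(\varphi,\psi)e^{\lambda t}$ obey

$$\lambda\varphi=\mathcal L\varphi+[b(U)+\beta]\psi,\qquad \lambda(\varphi+\psi)=D\Delta\psi,\tag{5}$$

where $\mathcal L=\Delta+g'(U)$. The pattern depends only on $g$, so we may use $b$ to control its stability.

### B. The friction of a spot can have either sign

A *spot* is a nonzero radial solution $U$ that decays at infinity. Setting $\beta=0$, we define its *friction*

$$Z=\int_{\mathbb R^d}\Big[(\partial_1U)^2+\frac1D\,b(U)\,\partial_1U\,(-\Delta)^{-1}\partial_1U\Big]dx.\tag{6}$$

The first term is the direct cost of moving the profile. The second is the feedback from the gradient of $\eta$ that a moving spot creates. We call the spot *stable* if:

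- (S1) $\ker\mathcal L$ is spanned by $\partial_1U,\dots,\partial_dU$.
- (S2) Equation (5) has no square-integrable solution with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$.
- (S3) $Z\neq0$.

Averaging Eq. (6) over directions and integrating by parts gives

$$Z=\frac1d\int\Big[|\nabla U|^2+\frac UD\int_0^Ub(u)\,du\Big]dx.\tag{7}$$

Hence $Z>0$ if $b\ge0$. Negative friction requires $f_c<0$ somewhere on the flux-balance subspace.

## IV. Spots that do not compete for mass

**Proposition 1.** *For each $d$ and $D$ there are smooth $h,b$ with a stable spot of either of the following kinds.*

*(i) A folded spot. Here $Z<0$ and $|h|\le1$, and $g$ has exactly five zeros, all simple. At the three zeros with $g'<0$ we have $b=0$. At the other two we have $b>g'>0$.*

*(ii) A monotone spot. Here $b\ge0$ and $0\le h\le5/2$.*

We first let $h$ be a step function. Appendix B smooths the steps.

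### A. Three concentric interfaces

Let $R$ be large and set $r_1=R-w_1$, $r_2=R$, $r_3=R+w_2$. Define

$$U=-\sum_{j=1}^3\gamma_j\chi_{r_j},\qquad \chi_s=(1-\Delta)^{-1}\mathbf 1_{|x|<s},\qquad (\gamma_1,\gamma_2,\gamma_3)=(-1,-1,\gamma).$$

The gaps are chosen as

$$e^{-w_1}=\frac{d-1+o(1)}R,\qquad 2e^{-w_2}=\frac{\tau}{R^2}.\tag{8}$$

The table lists $\gamma$, $\tau$ and the coupling strengths $s_j$ introduced below. The gain $\rho>0$ will be fixed before $R$.

| spot | $\gamma$ | $\tau$ | $(s_1,s_2,s_3)/\rho$ |
|---|---|---|---|
| folded | $1$ | $2/3$ | $\big(-\frac{3d}2,\frac{3d+1}4,\frac{3d+1}4\big)$ |
| monotone | $-1/2$ | $5(d-1)/12$ | $(\frac12,0,0)$ |

The slope $P=U'$ is a sum of Green's functions of $1-\Delta$ in the dipole sector, with weights $\gamma_j$. Therefore $P_j=P(r_j)\to\gamma_j/2$ as $R\to\infty$. By the maximum principle, the monotone spot decreases everywhere. The folded spot decreases to a single minimum between $r_2$ and $r_3$, and then rises to zero from below.

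Let $u_j=U(r_j)$. The folded profile passes negative values twice, so we need $u_2=u_3$. Bessel asymptotics give $\chi_s(s)=\frac12-\frac{d-1}{4s}+O(s^{-2})$. Within a distance $O(\ln s)$ of $s$, the function $\chi_s$ differs from the indicator by $(\frac12+o(1))e^{-|r-s|}$ in modulus. Thus

$$u_2-u_3=\big(\tfrac12+o(1)\big)e^{-w_1}-\frac{d-1+o(1)}{2R}.$$

By the intermediate value theorem, the $o(1)$ term in Eq. (8) can be chosen so that $u_2=u_3$. Then $u_1\to\frac12$ and $u_2\to-\frac12$.

In both cases we now define $h$, with $h(0)=0$, and $b$ by

$$h'(u)={\sum_j}'|\gamma_j|\,\delta(u-u_j),\qquad b(u)={\sum_j}'\frac{|\gamma_j|s_j}{2R}\,\delta(u-u_j).\tag{9}$$

The prime means that coinciding thresholds are counted once. This is consistent because $s_2=s_3$ for the folded spot. The shape of $U$ implies $h(U)=-\sum_j\gamma_j\mathbf 1_{|x|<r_j}$, so $U$ solves $\Delta U+g(U)=0$ exactly.

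### B. Two soft modes govern the spectrum

Consider angular momentum $\ell$, and set

$$\alpha_\ell=\ell(\ell+d-2),\qquad \Delta_\ell=\partial_r^2+\frac{d-1}r\partial_r-\frac{\alpha_\ell}{r^2}.$$

Let $G_\ell(\Lambda)$ be the Green's function of $\Lambda-D\Delta_\ell$, with respect to $r^{d-1}dr$, evaluated at $r=r'=1$.

Appendix A shows that any eigenvalue with $\operatorname{Re}\lambda\ge0$ has bounded $\ell$ and bounded $\Lambda=R^2\lambda$. The inner two interfaces move together, so $(\varphi(r_1),\varphi(r_2),\varphi(r_3))\to(Y_1,Y_1,Y_2)$. With $\nu=\Lambda+\alpha_\ell-\alpha_1$, the limiting equations are

$$\begin{aligned}(2\nu-\tau\gamma)Y_1-\tau Y_2&=-2(s_1+s_2)\,\Lambda G_\ell(\Lambda)\,(2Y_1+Y_2),\\ (\nu-\tau/\gamma)Y_2-\tau Y_1&=-2s_3\,\Lambda G_\ell(\Lambda)\,(2Y_1+Y_2).\end{aligned}\tag{10}$$

The left-hand sides contain curvature and the interaction between interfaces. The right-hand sides describe the feedback from the displaced mass, which is proportional to $2Y_1+Y_2$.

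Since $2\sum_js_j=\rho$, the determinant vanishes when

$$\nu(\nu-\kappa)+\rho\,(\nu+z)\,\Lambda G_\ell(\Lambda)=0,\tag{11}$$

where

$$\kappa=\tau\Big(\frac1\gamma+\frac\gamma2\Big),\qquad \rho z=\tau\Big[\Big(1-\frac2\gamma\Big)(s_1+s_2)+(2-\gamma)s_3\Big].$$

The folded spot has $(\kappa,z)=(1,d)$. The monotone spot has $(\kappa,z)=(-\frac{15}{16},\frac{25}{24})\,\alpha_1$. In both cases

$$z>\alpha_1,\qquad -\alpha_1<\kappa<z,\qquad 0<z+\kappa\le d+1.\tag{12}$$

Appendix A also shows that a positive multiple of $Z$ converges to

$$Z_*=2+\gamma^2+\frac{2(\gamma-2)}{dD}\sum_j\gamma_js_j=\begin{cases}3-3\rho/D&\text{(folded)},\\[2pt] \frac94+\frac{5\rho}{2dD}&\text{(monotone)}.\end{cases}\tag{13}$$

### C. Strong feedback stabilizes all angular modes

Without feedback, each spot has two unstable radial modes, and the folded spot is also unstable at $\ell=1$. We claim that for large $\rho$, the only root of Eq. (11) with $\operatorname{Re}\Lambda\ge0$ is the translation mode $\ell=1$, $\Lambda=0$.

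By the spectral theorem, $G_\ell(\Lambda)=\int_0^\infty(\Lambda+s)^{-1}d\varsigma_\ell(s)$ with a positive measure $\varsigma_\ell$. For $\operatorname{Re}\Lambda\ge0$ this gives

$$\operatorname{Re}(\Lambda G_\ell)\ge\int\frac{|\Lambda|^2\,d\varsigma_\ell}{(|\Lambda|+s)^2},\qquad \operatorname{Re}G_\ell\ge\int\frac{s\,d\varsigma_\ell}{(|\Lambda|+s)^2}.\tag{14}$$

By Eq. (12), $\operatorname{Re}(\nu+z)>0$. Equation (11) is therefore equivalent to

$$\Phi+\rho\Lambda G_\ell=0,\qquad \Phi=\nu-(z+\kappa)+\frac{z(z+\kappa)}{\nu+z}.$$

*Modes with $\ell\ge2$.* Here $\operatorname{Re}\nu\ge d+1\ge z+\kappa$. Thus $\operatorname{Re}\Phi>0$, and there is no root.

*Radial modes.* At $\Lambda=0$ we have $\Phi=\alpha_1(\alpha_1+\kappa)/(z-\alpha_1)>0$. Hence there is no root in a half-disk around zero whose radius does not depend on $\rho$. Outside it, Eq. (14) bounds $\operatorname{Re}(\Lambda G_0)$ below by a positive constant, while $\operatorname{Re}\Phi\ge-\alpha_1-z-\kappa$. A large $\rho$ excludes all roots.

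*Dipole modes.* For $\Lambda\ne0$ the equation reads $(\Lambda-\kappa)/(\Lambda+z)+\rho G_1=0$. The first term is bounded, and its real part is positive for $|\Lambda|^2>|\kappa|z$. The real part of $G_1$ is positive everywhere and bounded below on the remaining half-disk. Again a large $\rho$ excludes all roots.

We fix such a $\rho$ with $\rho>D$, so that the folded spot has $Z_*<0$. Appendices A and B then complete the proof of Proposition 1.

## V. Lattices of spots

### A. Friction sets the sign of the phonon spectrum

Let $K$ be the Green's function of $1-\Delta$ on $\mathbb R^d$. Set $\varepsilon=K(L)=O(e^{-L})$ and $\theta=Lk$.

**Proposition 2.** *Given a stable spot, there are $L_0,\beta_0,C>0$ such that the following holds for $L\ge L_0$ and $0\le\beta\le\beta_0$. There is an $L\Gamma$-periodic stationary pattern $U_L$ that has the symmetry of the lattice and converges to $U$ near each site as $L\to\infty$. Moreover:*

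*(i) Every Bloch eigenvalue with $\operatorname{Re}\lambda\ge-|k|^2/2$ satisfies*

$$C^{-1}\varepsilon|\theta|^2\le\operatorname{Re}(Z\lambda)\le|Z\lambda|\le C\varepsilon|\theta|^2.$$

*(ii) At $k=0$ the eigenvalue zero is semisimple. Its eigenspace is spanned by the translations and by one even mode of nonzero mass.*

*(iii) If $\operatorname{Re}\lambda\ge-|k|^2/2$ and $(\lambda,k)\neq(0,0)$, no eigenfunction is even under $x\to-x$.*

Appendix C derives the central relation. As $L\to\infty$ and $\beta\to0$, any eigenvalue in (i) satisfies, for some unit vector $\xi\in\mathbb C^d$,

$$\lambda\,[Z+o(1)]=\varepsilon\big[\mathcal A^2\,\mathcal D(\theta,\xi)+o(|\theta|^2)\big],\tag{15}$$

where

$$\mathcal D(\theta,\xi)=\sum_{p\in\Gamma,\ |p|=1}(1-\cos\theta\!\cdot\!p)\,|\xi\!\cdot\!p|^2.$$

The constant $\mathcal A\neq0$ is the tail amplitude, $U=\mathcal AK$ at large distance. The errors are uniform in $k$, including $k\to0$. This uniformity is what makes the result independent of system size.

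### B. The lattice has no soft directions

Clearly $\mathcal D\le C|\theta|^2$. To obtain (i) from Eq. (15), we also need $\mathcal D\ge C^{-1}|\theta|^2$.

The nearest-neighbor vectors are the edges of a regular simplex $x_0,\dots,x_d$, and they generate $\Gamma$. On its vertices consider the two pseudodistances

$$|e^{i\theta\cdot x_i}-e^{i\theta\cdot x_j}|\qquad\text{and}\qquad|\xi\cdot(x_i-x_j)|.$$

Their diameters satisfy $E_1\ge C^{-1}|\theta|$ and $E_2\ge C^{-1}$.

Join two vertices if their first distance is at least $E_1/d$. The complement of this graph is disconnected by the triangle inequality, so the graph itself is connected. Take a path in it between two vertices at second distance $E_2$. Some edge on this path has second distance at least $E_2/d$. That edge alone contributes at least $E_1^2E_2^2/(2d^4)$ to $\mathcal D$, which proves the bound.

## VI. From spots to reaction kinetics

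### A. Proof of Theorem 1

Take the folded spot and $\beta=\beta_0$, and write $\tilde b=b+\beta$. At each zero of $g$, the number $-g'/\tilde b$ is either positive or lies in $(-1,0)$. We can therefore choose a smooth function $v^*(u)$ on $[-2,2]$ with these properties:

- It has the same zeros as $g$, and the opposite sign between them.
- Its slope at those zeros is $-g'/\tilde b$.
- Its slope exceeds $-1$ everywhere. This is achieved by keeping $v^*$ small.

The function $A_0=-g/v^*$ is smooth and positive, and equals $\tilde b$ at the zeros of $v^*$. Hence

$$F(u,v)=A_0\exp\!\Big[v\,\frac{A_0-\tilde b}{A_0\,v^*}\Big]\,(v-v^*)\tag{16}$$

is smooth. It satisfies $F(u,0)=g$ and $F_v(u,0)=\tilde b$.

In the original variables this is Eq. (2), with $c^*=\eta_0+(1-1/D)v^*-m/D$, whose slope exceeds $-1$. The pattern satisfies $|U_L|\le1$ by the maximum principle. Taking $m_0=3$ and $\eta_0$ large makes $c^*$ and both concentrations positive. We extend $A$ and $c^*$ to all $m\ge0$ as the theorem requires, without changing them near the pattern.

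Since $Z<0$, Proposition 2 gives (a).

For (b) we use the generalized principle of linearized stability for parabolic equations [16]. It assumes that the nearby equilibria form a $C^1$ manifold tangent to the kernel of the linearization, that zero is semisimple, and that the remaining spectrum has negative real part. It concludes that nearby solutions stay close and converge exponentially to an equilibrium.

A torus admits finitely many $k$, so the spectral hypotheses follow from (a). The manifold consists of the translates of the even solutions of $\Delta u+F(u,\bar v)=0$ with small constant $\bar v$. These exist by the implicit function theorem, and fixing the mass selects $\bar v=0$. A no-flux box reduces to a torus by reflection.

Part (c) is proved in Appendix D. ∎

### B. Proof of Theorem 2

Take the monotone spot, $\beta=\beta_0$, $m_0=2$ and $F=g+\tilde bv$. This has attachment–detachment form with

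$$k_{\rm on}=\frac{\tilde b}{1-1/D},\qquad m\,k_{\rm off}=k_{\rm on}\Big(\eta_0-\frac mD\Big)-g.$$

For large $\eta_0$ both rates are positive on $1\le m\le5$, which contains the range of the pattern. We extend them positively outside. Proposition 2(i) gives the bound on growth rates.

A no-flux perturbation on $Q_L$ extends by reflection to a function that is even about every lattice site, and hence $2L\Gamma$-periodic. Its Bloch components have $k\equiv-k$, so each of them is even. By Proposition 2(ii) and (iii), the only such mode with $\operatorname{Re}\lambda\ge0$ is the neutral mode that changes the mass. At fixed mass the spectrum lies in the open left half-plane, and exponential stability follows. ∎

## VII. Conclusions and Discussion

### A. Summary of key concepts and results

Two components and exact mass conservation suffice for periodic patterns that are stable at all scales. By Theorem 1(c), coarsening is not even a generic property of 2C-MCRD kinetics in $d=2,3$.

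The nullcline, the flux-balance subspace and turnover balance [1] do not settle the stability question. It also depends on how the reaction rate changes *across* the flux-balance subspace. That information enters through $b$, and for the slow modes of a dilute lattice through the single number $Z$.

### B. Why mass competition fails

The mass-competition theory [5,6] assigns one soft degree of freedom, its size, to each domain. Likewise, the spike instabilities of Ref. [8] are found by following real eigenvalues from a decoupled problem, a method that detects an odd number of unstable modes. Our spots have two unstable radial modes before feedback, and the feedback removes them as a pair.

Reverse ripening is known in Active Model B+, where it relies on a non-gradient current [17]. Here the mass current is the pure gradient $-D_c\nabla\eta$.

### C. Outlook

The kinetics above were designed for the purpose, and we make no claim about particular protein systems. Their nullclines have more than one hump. We prove local stability for a continuum of lattice spacings, with slow relaxation of the spot positions. We do not show that these lattices arise from random initial data.

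The main open case is that of large systems with $f_c>0$ everywhere. Theorem 2 shows that mass competition can be absent there too. However, Eq. (7) then forces positive friction, so identical spots attract. A stable pattern would need a different geometry, perhaps a rigid arrangement of spots with tails of opposite sign.

## Appendix A: Spectrum of the sharp spot

We use the measure $d\mu=(r/R)^{d-1}dr$, and let $\delta_j$ be the unit point mass at $r_j$ with respect to it. Equation (9) gives

$$h'(U)=\sum_jV_j\delta_j,\qquad b(U)=\frac1R\sum_j\tilde s_j\delta_j,$$

where $V_j=(\gamma_j/P_j)(r_j/R)^{d-1}\to2$ and $\tilde s_j=s_jV_j/2\to s_j$.

Let $\operatorname{Re}\lambda\ge0$. Let $e_j$ be the continuous, regular and decaying function with $e_j(r_i)=\delta_{ij}$ that solves $(\lambda+1-\Delta_\ell)e_j=0$ away from the three radii. Define the matrix $N$ by $(\lambda+1-\Delta_\ell)e_j=\sum_iN_{ij}\delta_i$.

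Every eigenfunction has the form $\varphi=\sum_jy_je_j$. We normalize $|y|=1$. With $V=\operatorname{diag}(V_j)$, Eq. (5) becomes

$$[(N-V)y]_j=\frac{\tilde s_j}R\,\psi(r_j),\qquad \psi(r_j)=-\lambda\int\mathcal K(r_j,r)\,\varphi(r)\,d\mu.\tag{A1}$$

Here $\mathcal K$ is the kernel of $(\lambda-D\Delta_\ell)^{-1}$, and $\psi=0$ if $\lambda=0$.

### 1. Uniform bounds

By Kato's inequality, $|e_j|$ is a subsolution of $1-\Delta_0$ away from the three radii. Hence

$$|e_j|\le\min\big(1,\,Ce^{-|r-r_j|/2}\big).$$

In the same way, $|\mathcal K(r_j,r)|\le|\mathcal K(r_j,r_j)|$. By scaling, the latter equals $(1+o(1))R\,|G_\ell(\lambda r_j^2)|$.

The spectral representation, monotonicity in $\ell$, and the formula $G_0=D^{-1}(I_{d/2-1}K_{d/2-1})(\sqrt{\Lambda/D})$ give

$$|G_\ell(\Lambda)|\le\sqrt2\,G_0(|\Lambda|)\le C|\Lambda|^{-1/2}.$$

Therefore, uniformly in $\ell$,

$$|\psi(r_j)|\le C|\lambda|^{1/2}.\tag{A2}$$

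### 2. The static dipole matrix

A superscript $\circ$ denotes $\lambda=0$, $\ell=1$. The matrix $N^\circ$ is symmetric and tridiagonal. Its off-diagonal entries are $-t_j$, with $t_j=(2+o(1))e^{-w_j}$.

Translation invariance gives $(N^\circ-V)(P_1,P_2,P_3)^T=0$, which fixes the diagonal. Thus

$$N^\circ-V=\sum_{j=1}^2t_jP_jP_{j+1}\,a_ja_j^T,\tag{A3}$$

with $a_1=(1/P_1,-1/P_2,0)^T$ and $a_2=(0,1/P_2,-1/P_3)^T$. By Eq. (8), $R^2t_1\to\infty$ and $R^2t_2\to\tau$. Since $P_1P_2>0$, we have $N^\circ-V\ge-CR^{-2}$.

### 3. Only slow modes can be unstable

Take a sequence of eigenvalues with $R\to\infty$ and $\operatorname{Re}\lambda\ge0$. Set $\zeta=\lambda+\alpha_\ell/R^2$, so that $|\zeta|\ge\max(|\lambda|,\alpha_\ell/R^2)$.

Suppose first that $|\zeta|$ stays bounded away from zero. Rescale $r-r_j$ by $|1+\zeta|^{1/2}$. The coefficients of the equation for $e_j$ then converge locally to constants. Since $|e_j|\le1$, its limit is a decaying exponential, and the other $e_i$ tend to zero there. It follows that

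$$N=2\sqrt{1+\zeta}\,[I+o(1)].$$

So $|(N-V)y|\ge C^{-1}|\zeta|^{1/2}$, which contradicts Eqs. (A1) and (A2).

Hence $\zeta\to0$, and $e_j(r_j+x)\to e^{-|x|}$. Green's identity and dominated convergence give

$$(N-N^\circ)_{ij}=\int\Big[\lambda+\frac{\alpha_\ell-\alpha_1}{r^2}\Big]e_i^\circ e_j\,d\mu=\Big(\zeta-\frac{\alpha_1}{R^2}\Big)\delta_{ij}+o\big(|\zeta|+R^{-2}\big).\tag{A4}$$

The origin contributes negligibly, because $e_1^\circ=O(re^{-R/3})$ there.

Pair Eq. (A1) with $\bar y$, and use $\operatorname{Re}\zeta\ge0$ and Eq. (A3). This yields $|\zeta|\le C(R^{-2}+|\zeta|^{1/2}/R)$, so $R^2\zeta$ is bounded.

### 4. The limit

Along a subsequence, $\ell$ is fixed, $R^2\lambda\to\Lambda$, and $y$ converges. Since $\int e_j\,d\mu\to2$,

$$R\,\psi(r_j)\to-2\Lambda G_\ell(\Lambda)\sum_iy_i.$$

For $\Lambda=0$ the limit is zero by Eq. (A2).

Multiply Eq. (A1) by $R^2$. Because $R^2t_1\to\infty$, its first row forces $a_1\cdot y\to0$, so $y\to(Y_1,Y_1,Y_2)$. Now pair the equation with $(P_1/P_2,1,0)$ and with $(0,0,1)$, both orthogonal to $a_1$. This gives Eq. (10).

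By Sec. IV C we must have $\ell=1$ and $\Lambda=0$. Equation (10) then shows that the limit of $y$ is proportional to $(\gamma_1,\gamma_2,\gamma_3)$.

If $\lambda=0$, the eigenfunction is a multiple of $P$, because the regular solution of the radial equation is unique up to a factor. If $\lambda\ne0$, we test Eq. (5) with $P$ and divide by $\lambda$:

$$\int P\varphi\,d\mu+\frac1R\sum_j\tilde s_jP_j\int\mathcal K(r_j,r)\varphi\,d\mu=0.$$

Near the interfaces, $\mathcal K/R\to G_1(0)=1/(dD)$. The left-hand side therefore tends to a nonzero multiple of $Z_*$ in Eq. (13), which is a contradiction.

The same expression with $\varphi=P$ and $\lambda=0$ is a positive multiple of $Z$, and it converges to $Z_*/4$. Thus (S1)–(S3) hold for large $R$, and $Z$ has the sign of $Z_*$.

## Appendix B: Smoothing the steps

Fix such an $R$. In Eq. (9), replace $\delta$ by a smooth unit bump of width $\omega$ that is positive inside its support.

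In the folded case $g$ then has simple zeros at $0$ and $\pm1$, and one simple zero in each smoothing window. Near these last two zeros we raise $b$ above $g'$, changing its $L^1$ norm by at most $\omega$.

*Existence.* Shoot from $r=0$, and consider the Wronskian of the solution with $K$ at $r=r_3+1$, as a function of $U(0)$. All threshold crossings are transversal. This function is therefore $C^1$ for $\omega=0$, and it is the locally uniform limit of its smoothed versions. Its derivative is nonzero by (S1). Hence there are smooth spots $U_\omega\to U$ in $C^1$, with exponentially decaying tails.

*Convergence of the coefficients.* Changing variables to $u=U_\omega(r)$ shows that $h_\omega'(U_\omega)$ and $b_\omega(U_\omega)$ converge to their sharp versions as bilinear forms on $H^1(\mathbb R^d)$. They also obey the trace inequality for spheres uniformly. In particular $Z_\omega\to Z$.

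*Stability.* Suppose (S1) or (S2) fails along a sequence $\omega\to0$. Choose eigenfunctions, each in a single angular sector, with $\|\varphi_\omega\|_{H^1}=1$. If $\lambda_\omega=0$, take $\psi_\omega=0$ and $\varphi_\omega\perp\nabla U_\omega$.

The Fourier multiplier $\lambda/(\lambda+Dq^2)$ has modulus at most one. Thus $\|\psi_\omega\|\le\|\varphi_\omega\|$ in both $L^2$ and $H^1$. Testing Eq. (5) with $\bar\varphi_\omega$ and using the trace inequality then bounds $\lambda_\omega$.

The sources $h_\omega'\varphi_\omega+b_\omega\psi_\omega$ have fixed compact support and are bounded in $H^{-3/4}$, so they are precompact in $H^{-1}$. A subsequence of $\varphi_\omega$ therefore converges in $H^1$, with uniform exponential decay, to an eigenfunction of the sharp problem. By Appendix A, $\lambda_\omega\to0$ and $\varphi_\omega\to\xi\cdot\nabla U$ with $\xi\neq0$.

This contradicts the orthogonality if $\lambda_\omega=0$. Otherwise, test with $\xi\cdot\nabla U_\omega$ and divide by $\lambda_\omega$:

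$$\big\langle\varphi_\omega+b_\omega(U_\omega)(\lambda_\omega-D\Delta)^{-1}\varphi_\omega,\ \xi\cdot\nabla U_\omega\big\rangle=0.$$

Eventually $\varphi_\omega$ is odd, so $|\hat\varphi_\omega(q)|\le C|q|$. The resolvent term thus converges uniformly, and we obtain $Z|\xi|^2=0$. This contradiction proves Proposition 1.

## Appendix C: Bloch spectrum of the lattice

### 1. The stationary pattern

Fix a ball $B$ such that, near its boundary and outside it, $U$ stays well within the interval where $h=b=0$. Let $\mathsf K$ and $\mathsf K_k$ be the integral operators on $B$ with kernels

$$K(x-y)\qquad\text{and}\qquad\sum_{p\in\Gamma}e^{i\theta\cdot p}K(x-y-Lp).$$

Then $\|\mathsf K_0-\mathsf K\|\le C\varepsilon$ and $\|\mathsf K_k-\mathsf K_0\|\le C\varepsilon|\theta|$.

By (S1), $I-h'(U)\mathsf K$ is invertible on even functions. The implicit function theorem gives a locally unique even solution of $\sigma_L=h(\mathsf K_0\sigma_L)$ near $h(U)$. The function

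$$U_L=\sum_p(K*\sigma_L)(\,\cdot-Lp)$$

is small between the balls, so it is a stationary pattern. It inherits the lattice symmetry by uniqueness, and it converges smoothly to $U$ on $B$.

From now on $h'$ and $b$ are evaluated at $U_L$. Let $T_0=I-h'\mathsf K_0$, and for $\xi\in\mathbb C^d$ define

$$\sigma_\xi=\xi\cdot\nabla\sigma_L,\qquad u_\xi=\xi\cdot\nabla U_L.$$

Then $h'u_\xi=\sigma_\xi$, $T_0\sigma_\xi=0$ and $T_0^*u_\xi=0$. By (S1) and norm convergence, $T_0$ is uniformly bounded below on the orthogonal complement of the $\sigma_\xi$ in $L^2(B)$.

### 2. Reduction to the ball

Consider an eigenvalue with $\operatorname{Re}\lambda\ge-|k|^2/2$ and $(\lambda,k)\ne(0,0)$. Such eigenvalues are uniformly bounded, because the linearization of Eq. (1) is diagonal diffusion plus a bounded matrix.

Let $\sigma=h'\varphi+b\psi$ on $B$. The Fourier wave vectors $q$ of a Bloch wave satisfy $|q|\ge|k|$. Equation (5) gives

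$$\hat\varphi=\Big[\frac1{1+q^2}-\lambda M_1\Big]\hat\sigma,\qquad \hat\psi=-\lambda M_2\,\hat\sigma,$$

where

$$M_2=\frac1{(\lambda+1+q^2)(\lambda+Dq^2)+\beta\lambda},\qquad M_1=\frac{\lambda+Dq^2+\beta}{1+q^2}\,M_2.$$

For small $\beta$ and large $L$,

$$|M_1|+|M_2|\le\frac C{(|\lambda|+q^2)(1+q^2)}.\tag{C1}$$

Let $\mathsf M_i$ be the operator on $B$ with kernel $\mathcal V^{-1}\sum_qM_ie^{iq\cdot(x-y)}$, where $\mathcal V$ is the cell volume. Then $\sigma\neq0$ and

$$(T_0+E)\sigma=0,\qquad E=-h'(\mathsf K_k-\mathsf K_0)+\lambda W,\qquad W=h'\mathsf M_1+b\,\mathsf M_2.\tag{C2}$$

It suffices to treat an arbitrary sequence of such eigenvalues with $L\to\infty$, $\beta\to0$ and $\lambda\to\lambda_*$.

If $\lambda_*\ne0$, the kernels are Riemann sums with integrable majorant $C(1+q^2)^{-2}$. The operator $T_0+E$ then converges in norm to its analogue for the isolated spot. That operator is the identity plus a compact operator, and it is injective by (S2). It is therefore invertible, which contradicts Eq. (C2). Hence $\lambda\to0$.

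### 3. Projection onto translations

We split all sums at a small radius $|q|=q_0$. A bounded summand contributes $O(q_0^d+L^{-d})$ from the inner part. We let $q_0\to0$ last.

By Eq. (C1), the summands of $\lambda W$ are bounded, and their outer part is $O(|\lambda|)$. Thus $\|E\|\to0$.

Write $\sigma=\sigma_\xi+w$ with $w\perp\ker T_0$. Equation (C2) gives $\|w\|\le C\|E\sigma_\xi\|$, so $\xi\neq0$. In particular $\sigma$ is not even, which proves (iii). Normalize $|\xi|=1$ and pair Eq. (C2) with $u_\xi$:

$$\lambda\langle W\sigma_\xi,u_\xi\rangle=\langle(\mathsf K_k-\mathsf K_0)\sigma_\xi,\sigma_\xi\rangle-\langle w,E^*u_\xi\rangle.\tag{C3}$$

*The remainder.* The functions $\sigma_\xi$ and $bu_\xi$ are odd, so their Fourier transforms are bounded by $C\min(|q|,1)$. Since $|\lambda|^{1/2}|q|\le|\lambda|+q^2$, the same splitting gives

$$\|E\sigma_\xi\|+\|E^*u_\xi\|\le C\varepsilon|\theta|+o(|\lambda|^{1/2}).$$

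The last term of Eq. (C3) is therefore $O(\varepsilon^2|\theta|^2)+o(|\lambda|)$.

*The friction term.* By oddness and Eq. (C1), the summand of $\langle W\sigma_\xi,u_\xi\rangle$ is bounded by $C(1+q^2)^{-2}$. Away from $q=0$,

$$M_1\to\frac1{(1+q^2)^2},\qquad M_2\to\frac1{Dq^2(1+q^2)}.$$

Also, $\hat\sigma_\xi/(1+q^2)$ approaches the transform of $\xi\cdot\nabla U$. By Parseval's identity and isotropy, the sum tends to $Z$.

*The interaction term.* Integrating by parts and pairing $p$ with $-p$, the first term on the right of Eq. (C3) equals

$$\sum_{p\ne0}(1-\cos\theta\!\cdot\!p)\iint\bar\xi\cdot\nabla^2K(x-y-Lp)\,\xi\ \sigma_L(x)\,\sigma_L(y)\,dx\,dy.$$

For $|p|=1$, the Hessian is $\varepsilon\,e^{p\cdot(x-y)}[pp^T+o(1)]$. All other sites have $|p|\ge\sqrt2$, and together they contribute $o(\varepsilon|\theta|^2)$. The sum is thus $\varepsilon[\mathcal A^2\mathcal D+o(|\theta|^2)]$, with $\mathcal A=\int h(U)e^{x_1}dx$.

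Since $U=K*h(U)$, we have $U=\mathcal AK$ outside $B$. If $\mathcal A$ vanished, uniqueness for the radial equation would give $U\equiv0$. This proves Eq. (15), and with Sec. V B it proves (i).

### 4. The neutral modes

At $\lambda=0$ and $k=0$, the function $\psi$ is constant. For $\psi=0$ the solutions are the translations $u_\xi$.

For $\psi=1$ there is the even solution $\varphi=\beta+\mathsf K_0\sigma$, extended periodically, where $T_0\sigma=b+\beta h'$. The mean of $\varphi+\psi$ is $1+\beta+O(\mathcal V^{-1})$, which is nonzero.

The range of the linearization has zero mass, so a Jordan chain could only end in a translation. It would satisfy $\mathcal L\varphi+(b+\beta)\psi=u_\xi$ and $D\Delta\psi=u_\xi$. Pairing with $u_\xi$ over one cell gives

$$\|u_\xi\|^2+D^{-1}\big\langle(b+\beta)(-\Delta)^{-1}u_\xi,u_\xi\big\rangle=0.$$

The $\beta$ term is at most $\beta|\xi|^2\|U_L\|^2$, and the rest tends to $Z|\xi|^2$ by the Riemann sum above. Hence $\xi=0$, which proves (ii).

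## Appendix D: Robustness

Fix $L$ and perturb $f$. The operator $\mathcal L$ is invertible on even periodic functions. The pattern therefore persists, together with its $d$ odd null modes and its even null mode.

The spectrum is upper semicontinuous in $f$ and $k$. So we need only control the $d+1$ eigenvalues near zero at small $k$.

Write Bloch waves as $e^{ik\cdot x}$ times periodic functions, and take the spectral projections of the null modes as a basis. The small eigenvalues are those of a matrix $\mathsf B(k)$. It is analytic in $k$, depends continuously on $f$, and has $\mathsf B(0)=0$.

By inversion symmetry, the translation block and the mass entry of $\mathsf B$ are even in $k$, and the off-diagonal blocks are odd. Averaging the second of Eqs. (5) gives

$$\lambda\,\overline{\varphi+\psi}=-D|k|^2\,\overline\psi,$$

where the bars denote cell averages. The same identity for the linearized operator shows that the mass row of $\mathsf B$ is $O(|k|^2)$. Hence

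$$\mathsf B(k)=\begin{pmatrix}O(|k|^2)&O(|k|)\\O(|k|^3)&O(|k|^2)\end{pmatrix}.$$

Conjugation with $\operatorname{diag}(|k|I_d,1)$ turns this into $|k|^2\widetilde{\mathsf B}$. The matrix $\widetilde{\mathsf B}$ is continuous in $|k|$, $k/|k|$ and $f$, up to $|k|=0$.

For the unperturbed kinetics, its eigenvalues have real part at most $-a$ on this compact set of wave vectors. For nearby kinetics their real part is at most $-a/2$. This gives diffusive stability, and nonlinear stability follows as in Sec. VI A. ∎
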